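\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}{Remark}[section]

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FI}{\mathcal{I}}

\title{A Short Proof of Rescaled Local Asymptotic Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Ning, Ionides and Ritov on rescaled local asymptotic normality (RLAN), which expands an i.i.d.\ log-likelihood to fourth order on neighborhoods of radius $n^{-1/4}$. The proof uses one expansion of the logarithm, one truncation and Chebyshev's inequality. The original statement needs two corrections: a misplaced term alters its cubic and quartic coefficients, and its pointwise moment conditions do not give uniformity in the parameter. We prove the corrected statement, and show separately that our condition for uniformity is necessary as well as sufficient.
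\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Local asymptotic normality (LAN) describes the log-likelihood $\mathbf l$ of $n$ observations near the true parameter $\theta$ by a parabola,
\[
\mathbf l(\theta+t_nn^{-1/2})-\mathbf l(\theta)=t_nS_n(\theta)-\tfrac12t_n^2\FI(\theta)+o_P(1),
\]
where $t_n$ is bounded, $S_n$ is the normalized score and $\FI$ is the Fisher information. For i.i.d.\ data, it suffices that the square root $s(\theta)$ of the density have one derivative in $L_2$; see \cite{lecam,bkrw,pollard} and \cite[Theorem 7.2]{vdv}.

When the log-likelihood is evaluated by simulation, Monte Carlo noise can hide this parabola, and one would like to fit a curve over a wider window. For this purpose, Ning, Ionides and Ritov \cite{nir} introduced rescaled local asymptotic normality (RLAN). It requires, in addition to LAN, that
\begin{equation}\label{eq:rlan}
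\mathbf l(\theta+t_nn^{-1/4})-\mathbf l(\theta)
=n^{1/4}t_nS_n(\theta)-\tfrac12n^{1/2}t_n^2\FI(\theta)+n^{1/4}t_n^3\mathcal W(\theta)+O_P(1)
\end{equation}
for a constant $\mathcal W(\theta)$, both expansions being uniform on compact sets. Their main result, Theorem 2.3 of \cite{nir}, is a fourth-order expansion with an $o_P(1)$ remainder, from which RLAN follows. All references to \cite{nir} are to its arXiv version.

The proof in \cite{nir} adapts the truncation argument of \cite{bkrw}. It splits $s(\theta+h)/s(\theta)-1$ into a linear part and a remainder, and estimates the mixed powers of these two parts separately. This takes two lemmas, fourteen propositions and six appendices, and we know of no other proof. Among related works, \cite{gn} uses quadratic expansions on neighborhoods wider than $n^{-1/2}$, \cite{haw} gives general conditions for quadratic expansions, and \cite{park} develops a quadratic model for simulated log-likelihoods.

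\subsection{Our contributions}

We make two contributions.
\begin{enumerate}
\item We prove the expansion in a few steps. After the Taylor remainder is absorbed into the fourth coefficient, $s(\theta+h)/s(\theta)$ equals $1+\frac12\sum_{k=1}^4h^kb_k/k!$ exactly. We measure an observation by the single number
\[
x=\max_{1\le k\le4}|h^kb_k|^{1/k}.
\]
Every monomial of degree $j$ in $h$ is then at most a constant times $x^j$, so mixed powers need no separate treatment. After truncation at $x=1$, the probability of truncating, the bias and the variance are all controlled by $nE\min(x^4,x^5)$, which tends to zero.

\item We determine the correct form of the theorem. As printed, it cannot be proved: its coefficients fail for the normal location model, and its uniformity fails for a model on three points, whatever the coefficients. Theorem~\ref{thm:main} gives the corrected expansion at every $\theta$ under the hypotheses of \cite{nir}, and uniformly on each compact set on which the assumed moments are bounded. Theorem~\ref{thm:sharp} shows that the weaker condition which our proof uses covers \emph{every} compact set on which the expansion is uniform.
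\end{enumerate}

The use of $s(\theta)$, and of the identity $\int s^2\,d\mu=1$ to find the quadratic term, is Le Cam's \cite{lecam}; see also Pollard \cite{pollard}. Truncation followed by Chebyshev's inequality is the classical proof of the weak law of large numbers. The form of the expansion is due to \cite{nir}. Lemma~\ref{lem:env}, which is needed only for the second contribution, adapts an inequality of Malgrange and Glaeser \cite{glaeser}.

\subsection{Organization of the paper}

Section~\ref{sec:model} states the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:sharp}, which is not used in that proof, shows that the two corrections are needed and characterizes uniformity. We do not revisit the Monte Carlo estimator of \cite[Section 4]{nir}. Table~\ref{tab} collects the notation.

\section{RLAN for smooth parametric models}\label{sec:model}

\subsection{Model setup}

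Let $\Theta\subset\mathbb R$ be open, and let $Y_1,\dots,Y_n$ be i.i.d.\ with law $P_\theta$ and density $p(\theta)=p(\cdot\,;\theta)$ with respect to a $\sigma$-finite measure $\mu$. Put
\[
l(\theta)=\log p(\theta),\qquad \mathbf l(\theta)=\sum_{i=1}^nl(Y_i;\theta),\qquad s(\theta)=\sqrt{p(\theta)},
\]
and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(\mu)$.

\begin{assumption}\label{ass}
The map $s:\Theta\to L_2(\mu)$ is four times continuously differentiable.
\end{assumption}

For $k=1,\dots,4$ let
\[
I_k=I_k(\theta)=2\,\frac{s^{(k)}(\theta)}{s(\theta)}\,\one_{\{s(\theta)>0\}},
\qquad\text{and put}\qquad \FI(\theta)=E_\theta I_1^2 .
\]
In \cite{nir}, $I_k$ is written as $\mathbf I$ with $k$ dots. Note that
\begin{equation}\label{eq:L2}
E_\theta I_k^2\le4\|s^{(k)}(\theta)\|^2 ,
\end{equation}
which is bounded on compact sets. With $B=\max(|I_1|,|I_2|^{1/2})$, we consider two conditions on a compact set $K\subset\Theta$:
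\begin{gather}
\sup_{\theta\in K}E_\theta\big[\,|I_1|^6+|I_2|^3\,\big]<\infty,\tag{M}\label{M}\\
\lim_{\lambda\to\infty}\ \sup_{\theta\in K}E_\theta\big[B^4\one_{\{B>\lambda\}}\big]=0.\tag{U}\label{U}
\end{gather}
Condition \eqref{M} implies \eqref{U}, because $B^4\one_{\{B>\lambda\}}\le\lambda^{-2}B^6$.

\subsection{The main result}

Let
\[
S_n=\frac1{\sqrt n}\sum_{i=1}^nI_1(Y_i),\qquad
V_n=\frac1{\sqrt n}\sum_{i=1}^n\big[I_2(Y_i)-E_\theta I_2\big],\qquad
U_n=\frac1{\sqrt n}\sum_{i=1}^n\big[I_1^2(Y_i)-\FI(\theta)\big],
\]
and define the polynomials
\begin{equation}\label{eq:ell}
\begin{aligned}
\ell_1&=I_1,\qquad \ell_2=\tfrac12I_2-\tfrac14I_1^2,\qquad
\ell_3=\tfrac16I_3-\tfrac14I_1I_2+\tfrac1{12}I_1^3,\\
\ell_4&=\tfrac1{24}I_4-\tfrac1{12}I_1I_3-\tfrac1{16}I_2^2+\tfrac18I_1^2I_2-\tfrac1{32}I_1^4 .
\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $K\subset\Theta$ be a compact set satisfying \eqref{M}, or merely \eqref{U}. For $\delta_n=O(n^{-1/4})$, define $R_n=R_n(\theta,t_n)$ by
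\begin{align*}
\mathbf l(\theta+\delta_nt_n)-\mathbf l(\theta)
={}&t_n\sqrt n\,\delta_nS_n
+t_n^2\Big\{\sqrt n\,\delta_n^2\big[\tfrac12V_n-\tfrac14U_n\big]-\tfrac12n\delta_n^2\FI(\theta)\Big\}\\
&+t_n^3\,n\delta_n^3\,E_\theta\ell_3+t_n^4\,n\delta_n^4\,E_\theta\ell_4+R_n .
\end{align*}
Then, for all $M<\infty$ and $\epsilon>0$,
\[
\sup_{\theta\in K,\ |t_n|\le M}P_\theta(|R_n|>\epsilon)\to0 .
\]
Moreover, the laws of $S_n$, $V_n$ and $U_n$ under $P_\theta$ converge weakly, uniformly in $\theta\in K$, to
\[
N(0,\FI(\theta)),\qquad N(0,\Var_\theta I_2),\qquad N(0,\Var_\theta I_1^2).
\]
\end{thm}

Uniform weak convergence means that the integrals of each bounded continuous function converge uniformly on $K$. The law $N(0,0)$ is the point mass at zero.

\begin{rem}\label{rem:compare}
Theorem~\ref{thm:main} compares with \cite[Theorem 2.3]{nir} as follows.
\begin{enumerate}
\item Assumption~\ref{ass} is the smoothness required in \cite[Assumption 2.2]{nir}; see Appendix~\ref{app:peano}. The nondegeneracy conditions imposed there are not needed.
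\item It is also assumed there that the moments in \eqref{M} are finite at each $\theta$. This is \eqref{M} for $K=\{\theta\}$. For general $K$, the proofs of \cite[Propositions 3.7 and 3.16]{nir} tacitly use \eqref{M} itself. Finiteness at each point does not give uniformity; see Example~\ref{ex:three}.
\item In \cite{nir}, the coefficient of $I_1I_2$ in $\ell_3$ is $-\frac18$, and the term $\frac18I_1^2I_2$ of $\ell_4$ is absent. Both discrepancies come from one slip; see Section~\ref{sec:coef}.
\end{enumerate}
\end{rem}

\begin{rem}
The variances of $V_n$ and $U_n$, and the numbers $E_\theta\ell_3$ and $E_\theta\ell_4$, are bounded on $K$ by \eqref{U} and \eqref{eq:L2}. Hence $\delta_n=n^{-1/2}$ gives LAN, and $\delta_n=n^{-1/4}$ gives \eqref{eq:rlan} with $\mathcal W(\theta)=E_\theta\ell_3$.
\end{rem}

\section{Developing a proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, $C$ denotes an absolute constant that may change from line to line.

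\subsection{Preliminary analysis}

For $b\in\mathbb R^4$, let $\ell_k(b)$ be the polynomial \eqref{eq:ell} with $b_j$ in place of $I_j$.

\begin{lemma}\label{lem:log}
For $h\in\mathbb R$ and $b\in\mathbb R^4$, put $x=\max_k|h^kb_k|^{1/k}$ and $w=\frac12\sum_{k=1}^4h^kb_k/k!$. Then $|h^k\ell_k(b)|\le x^k$ for each $k$. If $x\le1$, then $1+w>0$ and
\[
\Big|2\log(1+w)-\sum_{k=1}^4h^k\ell_k(b)\Big|\le Cx^5 .
\]
\end{lemma}

\begin{proof}
A product of factors $h^kb_k$ of total degree $j$ in $h$ has modulus at most $x^j$. This gives the first claim, since the absolute values of the coefficients of each $\ell_k$ sum to at most $1$. If $x\le1$, then $|w|\le\frac{41}{48}x$, so
\[
2\log(1+w)=2w-w^2+\tfrac23w^3-\tfrac12w^4+O(x^5).
\]
Multiply out the powers of $w$. The finitely many monomials of degree at least $5$ in $h$ contribute $O(x^5)$, and the others sum to $\sum_kh^k\ell_k(b)$.
\end{proof}

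\begin{lemma}\label{lem:mean}
We have $E_\theta I_1=0$ and $E_\theta I_2=-\frac12\FI(\theta)$. Consequently,
\[
\sum_{i=1}^n\ell_1(Y_i)=\sqrt n\,S_n,\qquad
\sum_{i=1}^n\ell_2(Y_i)=\sqrt n\,\big[\tfrac12V_n-\tfrac14U_n\big]-\tfrac12n\FI(\theta).
\]
\end{lemma}

\begin{proof}
On $\{s(\theta)=0\}$, the difference quotient $s(\theta+u)/u$ is nonnegative for $u>0$ and nonpositive for $u<0$. So $s'(\theta)=0$ a.e.\ on this set, and $\FI(\theta)=4\|s'\|^2$. Differentiating $\|s\|^2=1$ twice gives $E_\theta I_1=2\langle s',s\rangle=0$ and $E_\theta I_2=2\langle s'',s\rangle=-2\|s'\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $h=\delta_nt_n$, so that $nh^4$ is bounded. We may assume $h\ne0$. Write $E=E_\theta$. All limits are uniform in $\theta\in K$ and $|t_n|\le M$.

\medskip\noindent
\emph{1. The size of an observation.} Define $r$, $P_\theta$-almost surely, by
\[
\frac{s(\theta+h)}{s(\theta)}=1+\frac12\sum_{k=1}^4\frac{h^k}{k!}\,b_k,
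\qquad b=(I_1,I_2,I_3,I_4+r).
\]
By Taylor's formula in $L_2(\mu)$ and the uniform continuity of $s^{(4)}$ near $K$,
\begin{equation}\label{eq:r}
(Er^2)^{1/2}\le2\sup_{|u|\le|h|}\|s^{(4)}(\theta+u)-s^{(4)}(\theta)\|\to0 .
\end{equation}
Let $H=\max_k|b_k|^{1/k}$ and $x=|h|H$. For any $\lambda>0$,
\[
E\big[H^4\min(1,x)\big]\le\lambda^5|h|+E\big[B^4\one_{\{B>\lambda\}}\big]+\lambda^{-2}Eb_3^2+\lambda^{-4}Eb_4^2 .
\]
Here the first term covers the case $H\le\lambda$. The others cover $H>\lambda$, with the maximum attained at $k\le2$, $k=3$ and $k=4$ respectively. Let $n\to\infty$ and then $\lambda\to\infty$. By \eqref{U}, \eqref{eq:L2} and \eqref{eq:r}, the left side tends to zero. Hence
\begin{equation}\label{eq:eta}
\eta_n:=nE\min(x^4,x^5)=nh^4E\big[H^4\min(1,x)\big]\to0 .
\end{equation}

\noindent
\emph{2. The remainder.} Let $Z=l(\theta+h)-l(\theta)-h\ell_1-h^2\ell_2$ when $x\le1$, and $Z=0$ otherwise. Let
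\[
Q=h^3\ell_3(b)+h^4\ell_4(b)=h^3\ell_3+h^4\ell_4+\tfrac1{24}h^4r .
\]
Lemma~\ref{lem:log} gives $|Q|\le x^3+x^4$, and
\begin{equation}\label{eq:key}
\one_{\{x>1\}}+Z^2+|Z-Q|\le C\min(x^4,x^5).
\end{equation}
Indeed, if $x\le1$, then $|Z-Q|\le Cx^5$ and so $Z^2\le Cx^6$. If $x>1$, then $Z=0$ and $|Q|\le2x^4$.

By \eqref{eq:key} and a union bound, all $n$ observations have $x(Y_i)\le1$, except with probability at most $C\eta_n$. On that event, Lemma~\ref{lem:mean} and the definition of $R_n$ give
\[
R_n=\sum_{i=1}^n\big[Z(Y_i)-EZ\big]+nE[Z-Q]+\tfrac1{24}nh^4Er .
\]
By \eqref{eq:key}, the sum has mean zero and variance at most $C\eta_n$, and the second term has modulus at most $C\eta_n$. The third term tends to zero by \eqref{eq:r}. Chebyshev's inequality and \eqref{eq:eta} now show that $P_\theta(|R_n|>\epsilon)\to0$.

\medskip\noindent
\emph{3. The normal limits.} We use Lindeberg's theorem \cite[Proposition 2.27]{vdv} in the following form. If each row $\xi_{n1},\dots,\xi_{nn}$ is i.i.d.\ and centered, the variables $\xi_{n1}^2$ are uniformly integrable, and $E\xi_{n1}^2\to\sigma^2\ge0$, then $n^{-1/2}\sum_i\xi_{ni}$ converges in law to $N(0,\sigma^2)$.

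The summands of $S_n$, $V_n$ and $U_n$ are centered, and their moduli are at most $B^2$ plus a constant depending only on $K$. By \eqref{U}, their squares are uniformly integrable over $K$. Given any $\theta_n\in K$, every subsequence therefore has a further subsequence along which the relevant variance converges, say to $\sigma^2$. Along it, both the law of the statistic and its stated normal approximation tend to $N(0,\sigma^2)$. This proves uniform convergence. \qed

\section{Sharpness of the statement}\label{sec:sharp}

Assumption~\ref{ass} is in force throughout this section.

\subsection{The cubic and quartic coefficients}\label{sec:coef}

In item 7 of \cite[Section 3.3]{nir}, the product
\[
\tfrac12\cdot\tfrac14h^2I_2\cdot(hI_1)^2=\tfrac18h^4I_1^2I_2
\]
is recorded as $\frac18h^3I_1I_2$. The remainder $R_n^*$ defined by the printed coefficients is therefore
\[
R_n^*=R_n-\tfrac18nh^3E_\theta[I_1I_2]+\tfrac18nh^4E_\theta[I_1^2I_2],\qquad h=\delta_nt_n .
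\]
Take $\delta_n=n^{-1/4}$ and $t_n=1$. Since $E_\theta[I_1I_2]=4\langle s',s''\rangle=\frac12\FI'(\theta)$, the remainder $R_n^*$ diverges wherever $\FI'(\theta)\ne0$. It need not tend to zero even when $\FI$ is constant.

\begin{example}
For the model $N(\theta,1)$, put $z=y-\theta$. Then $s(\theta+h)/s(\theta)=e^{hz/2-h^2/4}$, whence
\[
I_1=z,\qquad I_2=\tfrac12z^2-1,\qquad I_3=\tfrac14z^3-\tfrac32z,\qquad I_4=\tfrac18z^4-\tfrac32z^2+\tfrac32 .
\]
The log-likelihood ratio is exactly $h\sqrt n\,S_n-\frac12nh^2$. We have $\frac12V_n=\frac14U_n$, and the printed cubic coefficient vanishes by symmetry. The printed quartic coefficient is
\[
\tfrac1{24}E_\theta I_4-\tfrac1{12}E_\theta[I_1I_3]-\tfrac1{16}E_\theta I_2^2-\tfrac1{32}E_\theta I_1^4
=\tfrac1{64}+\tfrac1{16}-\tfrac3{64}-\tfrac3{32}=-\tfrac1{16}.
\]
So $R_n^*=\frac1{16}$ for every $n$. The missing term is $\frac18E_\theta[I_1^2I_2]=\frac1{16}$, and with it $R_n=0$.
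\end{example}

\subsection{Uniformity in the parameter}

The nonnegativity of $s$ controls the tail of $B$ without any moment assumption.

\begin{lemma}\label{lem:env}
Let $\varepsilon>0$ and $J=[\theta_0-2\varepsilon,\theta_0+2\varepsilon]\subset\Theta$, and put
\[
G=|s''(\theta_0)|+\int_J|s'''(v)|\,dv\in L_2(\mu).
\]
If $|\theta-\theta_0|\le\varepsilon$ and $\lambda\ge4/\varepsilon$, then
\[
E_\theta\big[B^4\one_{\{B>\lambda\}}\big]\le64\int G^2\,\one_{\{0<s(\theta)<8G/\lambda^2\}}\,d\mu .
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:env}.
\end{proof}

\begin{thm}\label{thm:sharp}
Under Assumption~\ref{ass} alone, every one-point set satisfies \eqref{U}. For a compact set $K\subset\Theta$ and $M>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] At each accumulation point $\theta_0$ of $K$, we have $s''(\theta_0)=0$ a.e.\ on $\{s(\theta_0)=0\}$.
\item[(b)] $K$ satisfies \eqref{U}.
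\item[(c)] For $\delta_n=n^{-1/4}$, $R_n\to0$ in $P_\theta$ probability, uniformly in $\theta\in K$ and $|t_n|\le M$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:env} with $\theta=\theta_0$ and dominated convergence. In particular, $R_n$ is always defined. Theorem~\ref{thm:main} shows that (b) implies (c). Below, $N=\{s(\theta_0)=0\}$.

\emph{(a) implies (b).} If \eqref{U} fails, there are $\theta_j\in K$, $\lambda_j\to\infty$ and $c>0$ with $E_{\theta_j}[B^4\one_{\{B>\lambda_j\}}]\ge c$. Passing to a subsequence, we may assume that $\theta_j\to\theta_0$ and $s(\theta_j)\to s(\theta_0)$ a.e. By the first claim, $\theta_j=\theta_0$ only finitely often, so $\theta_0$ is an accumulation point of $K$. Along this sequence, the indicator in Lemma~\ref{lem:env} tends to zero a.e.\ off $N$. Dominated convergence and (a) give
\[
c\le64\int_NG^2\,d\mu\le64\Big(4\varepsilon\sup_{v\in J}\|s'''(v)\|\Big)^2,
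\]
which is false for small $\varepsilon$.

\emph{(c) implies (a).} Suppose that $c=\frac14\int_Ns''(\theta_0)^2\,d\mu>0$ at an accumulation point $\theta_0$. Both $s(\theta_0)$ and $s'(\theta_0)$ vanish a.e.\ on $N$, so
\[
P_{\theta_0+u}(N)=\|s(\theta_0+u)\one_N\|^2=(c+o(1))u^4\qquad(u\to0).
\]
Choose $\theta_j=\theta_0+u_j\in K$ with $0\ne u_j\to0$. Put $n=\lfloor(M/u_j)^4\rfloor$ and $t_n=-n^{1/4}u_j$, so that $|t_n|\le M$ and $\theta_j+\delta_nt_n=\theta_0$. Under $P_{\theta_j}$, some observation falls in $N$ with probability tending to $1-e^{-cM^4}>0$. On that event $\mathbf l(\theta_0)=-\infty$, while all other terms defining $R_n$ are finite. Thus $R_n(\theta_j,t_n)=-\infty$, contradicting (c).
\end{proof}

Condition (a) says that $P_{\theta_0+u}(N)=o(u^4)$. It is the fourth-order analogue of the familiar $o(u^2)$ condition on the singular part in Le Cam's theory. It holds whenever the support of $p(\theta)$ does not depend on $\theta$. For such models, Theorem~\ref{thm:main} therefore applies to every compact set, with no moment condition.

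\begin{example}\label{ex:three}
On three points with counting measure, for $|\theta|<\frac12$, let
\[
s(\theta)=\Big(\theta^2,\ \sqrt{1-\theta^4}\,\cos(\tfrac\pi4+\theta),\ \sqrt{1-\theta^4}\,\sin(\tfrac\pi4+\theta)\Big).
\]
This model is smooth and identifiable, and every moment is finite at each $\theta$. Also $\FI(\theta)>0$, so $E_\theta I_2^2>0$ by Lemma~\ref{lem:mean}. All the hypotheses of \cite{nir} thus hold. However, under $\theta=n^{-1/4}$ the first point is observed with probability $1-(1-1/n)^n\to1-e^{-1}$, and then
\[
\mathbf l(\theta-n^{-1/4})-\mathbf l(\theta)=-\infty .
\]
No choice of finite coefficients makes the expansion, or even \eqref{eq:rlan}, uniform near $\theta=0$.
\end{example}

\begin{table}[h]
\centering
\caption{Notation}\label{tab}
\begin{tabular}{ll}
\toprule
$I_k$ & $2s^{(k)}/s$ on $\{s>0\}$, and zero elsewhere\\
$\ell_k$ & Coefficient of $h^k$ in the log-likelihood ratio, \eqref{eq:ell}\\
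$B$ & $\max(|I_1|,|I_2|^{1/2})$\\
$b$ & $(I_1,I_2,I_3,I_4+r)$, where $r$ is the rescaled Taylor remainder\\
$x$ & Size of an observation, $\max_k|h^kb_k|^{1/k}$\\
$\eta_n$ & Common error bound $nE_\theta\min(x^4,x^5)$, \eqref{eq:eta}\\
\bottomrule
\end{tabular}
\end{table}

\appendix

\section{Proof of Lemma~\ref{lem:env}}\label{app:env}

Integrals of continuous $L_2(\mu)$-valued functions preserve a.e.\ inequalities. Hence $|s''(v)|\le G$ a.e.\ for each $v\in J$. For $0<u\le\varepsilon$, Taylor's formula gives
\[
0\le s(\theta\pm u)\le s(\theta)\pm us'(\theta)+\tfrac12u^2G\qquad\text{a.e.}
\]
Use this for rational $u$, and extend by continuity of the right side in $u$. Writing $s=s(\theta)$, we obtain, a.e.\ on $\{s>0\}$,
\[
|I_1|\le\frac2u+\frac{uG}{s}\qquad\text{for all }u\in(0,\varepsilon].
\]
Where $|I_1|\ge4/\varepsilon$, the choice $u=4/|I_1|$ yields $I_1^2\le8G/s$. Also $|I_2|\le2G/s$. Therefore $B^2s\le8G$ a.e.\ on $\{B>\lambda\}$. On this set we thus have $B^4s^2\le64G^2$ and $0<s<8G/\lambda^2$, and integration proves the lemma. \qed

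\section{The meaning of the smoothness assumption}\label{app:peano}

In \cite[Definition 2.1]{nir}, the $s^{(k)}(\theta)$ are introduced as the coefficients of a fourth-order Taylor expansion in $L_2(\mu)$ at each $\theta$, that is, as Peano derivatives. The map $s^{(4)}$ is then assumed continuous. The proofs there treat these as ordinary derivatives, and so do we. The two readings agree, by a theorem of Oliver \cite{oliver}: if a real function has a $k$th Peano derivative at every point of an interval, and this derivative is bounded there, then it is the ordinary $k$th derivative.

Apply this on compact intervals to $\langle s(\cdot),g\rangle$, for $g\in L_2(\mu)$. This function is then of class $C^4$, and its derivatives are $\langle s^{(k)}(\cdot),g\rangle$ by uniqueness of Taylor coefficients. Since $g$ is arbitrary,
\[
s^{(k)}(v)-s^{(k)}(u)=\int_u^vs^{(k+1)}(\tau)\,d\tau
\]
for $k=3,2,1,0$ in turn, each identity showing that the next integrand is continuous. Hence Assumption~\ref{ass} holds.

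\end{document}
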